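\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Shi}{\mathsf{Shi}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\CA}{\mathcal{C}}
\newcommand{\BA}{\mathcal{B}}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Wa}{\widetilde{W}}
\newcommand{\A}{A_{\circ}}
\newcommand{\Ab}{\overline{A}_{\circ}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Shi regions and simultaneous core partitions]{Shi regions and simultaneous core partitions\\ beyond the Fuss--Catalan case}
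\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Hanusa and Jones showed that a dominant alcove of type $A$ or $C$ is minimal or maximal in its region of the $m$-Shi arrangement exactly when its core partition has no hook of length $mh+1$ or $mh-1$, respectively, where $h$ is the Coxeter number. We extend this theorem to every irreducible crystallographic root system and to all hook lengths $mh\pm r$, with no coprimality assumption. The hyperplanes stay the same, but they are distributed over several copies of Euclidean space. For $r$ coprime to $h$ this amounts to reading the Shi arrangement over $\R\times\Z/r\Z$, and it gives a uniform interpretation of the rational Catalan numbers by regions.

In types $B$, $C$, $D$, $F_4$ and $G_2$ we also realize the simultaneous cores, for every parameter coprime to $h$, by one symmetric arrangement in one Euclidean space. We show that the corresponding statement fails in type $E_8$.
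\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Let $R$ and $b$ be positive integers. When $b=Rm\pm1$, the partitions that are both $R$-core and $b$-core index regions of the $m$-Shi arrangement. Fishel and Vazirani found this in type $A$. Armstrong, Hanusa and Jones \cite{AHJ} proved it in types $A$ and $C$ together, and asked for extensions to other types and to other values of $b$.

We make both extensions at once. Fix $r\ge1$. We sort the alcoves into classes called \emph{sheets}, each of which carries only part of the $m$-Shi arrangement. If $r$ is coprime to the Coxeter number $h$, the sheets are indexed by the elements $\lambda$ of the coroot lattice modulo $r$, and sheet $\lambda$ carries the hyperplanes
\begin{equation}\label{eq:intro}
(v,\alpha)=k\qquad\text{with }\alpha\in\Phi^+,\quad -m<k\le m,\quad k\equiv(\lambda,\alpha)\pmod r .
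\end{equation}
Our main result, Theorem~\ref{thm:main}, says that in every type and for all $m$ and $r$,
\begin{align*}
\text{an alcove is minimal in its region}&\iff\text{it is $(mh+r)$-stable},\\
\text{an alcove is maximal in its region}&\iff\text{it is $(mh-r)$-stable}\qquad(r<mh).
\end{align*}
A dominant alcove of type $A$ or $C$ is $b$-stable exactly when its partition is $b$-core. For $r=1$ there is one sheet, and we recover \cite[Theorem~4.5]{AHJ}.

Section~\ref{sec:background} fixes notation and reviews earlier work. Section~\ref{sec:abacus} relates stable alcoves to abacus diagrams, and Section~\ref{sec:regions} proves the main theorem. Section~\ref{sec:count} applies it to cores with a prescribed $r$-core and to rational parking spaces. In Section~\ref{sec:single} we ask whether a single sheet can suffice. There we construct ordinary arrangements for all $b$ coprime to $h$ in types $B$, $C$, $D$, $F_4$ and $G_2$, and we give an obstruction in type $E_8$. Section~\ref{sec:questions} lists what we leave open.

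%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}

A partition is {\bf $b$-core} if none of its hook lengths equals $b$, and it is {\bf $(R,b)$-core} if it is both $R$-core and $b$-core. Removing rim $r$-hooks from a partition for as long as possible leaves {\bf the $r$-core} of that partition.

Let $\Phi$ be an irreducible crystallographic root system of rank $n$ spanning a Euclidean space $V$. We use \cite{Hum} for standard facts. Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $\theta=\sum_{i\ge1}c_i\alpha_i$ the highest root and $e_1,\dots,e_n$ the exponents. Write $W$ for the Weyl group, $Q$ for the coroot lattice and $\Wa=W\ltimes Q$ for the affine Weyl group, with length function $\ell$. Put $H_{\alpha,k}=\{v:(v,\alpha)=k\}$. For $m\ge0$, the {\bf $m$-Shi} and {\bf $m$-Catalan arrangements} are
\[
\Shi^m=\{H_{\alpha,k}:\alpha\in\Phi^+,\ -m<k\le m\},\qquad
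\CA^m=\{H_{\alpha,k}:\alpha\in\Phi^+,\ -m\le k\le m\},
\]
where $k$ is an integer. They cut the dominant chamber into the same regions.

An {\bf affine root} $\gamma=\alpha+k\delta$, with $\alpha\in\Phi$ and $k\in\Z$, is the function $v\mapsto(v,\alpha)+k$. It has {\bf linear part} $\alpha$, zero set $H_\gamma$ and reflection $s_\gamma$. The group $\Wa$ acts by $(w\gamma)(v)=\gamma(w^{-1}v)$. With $\alpha_0=\delta-\theta$ and $c_0=1$ we have
\[
\sum_{i=0}^n c_i\alpha_i=\delta,\qquad \sum_{i=0}^n c_i=h .
\]
The fundamental alcove $\A$ is the set where $\alpha_0,\dots,\alpha_n$ are positive. We identify $w\in\Wa$ with the alcove $w\A$, and call $w$ {\bf dominant} if this alcove lies in the dominant chamber.

Let $p\in\A$ be the point where every $\alpha_i$ equals $1/h$. The {\bf height} of an affine root is the nonzero integer $\hgt\gamma=h\gamma(p)$, and $\gamma$ is positive exactly when its height is. For $b\ge1$ put
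\[
\Pi_b=\{\gamma:\hgt\gamma=b\},\qquad \Sigma_b=\{v\in V:\beta(v)\ge0\text{ for all }\beta\in\Pi_b\}.
\]
Following Gorsky, Mazin and Vazirani \cite{GMV} and Thiel \cite{Thiel}, we call $w$ {\bf $b$-stable} if $w\beta$ is positive for every $\beta\in\Pi_b$. Equivalently, $w^{-1}p\in\Sigma_b$. Following Thiel and Williams \cite{TW}, we call the points of $Q\cap\Sigma_b$ the {\bf $b$-cores of type $\Phi$}. We use these terms whether or not $b$ is coprime to $h$.

\begin{theorem}[Haiman {\cite[Section 7.4]{Haiman}}]\label{thm:haiman}
If $b$ is coprime to $h$, then $|Q\cap b\Ab|$ is the {\bf rational Catalan number}
\[
\Cat(\Phi,b)=\frac1{|W|}\prod_{i=1}^n(b+e_i).
\]
\end{theorem}

In types $A_{R-1}$ and $C_n$, dominant alcoves are encoded by abacus diagrams with $R=h$ runners. The result that we extend is the following. Its type $A$ case is due to Fishel and Vazirani \cite{FV1,FV2}.

\begin{theorem}[{\cite[Theorem 4.5]{AHJ}}]\label{thm:AHJ}
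Let $w$ be a dominant alcove of type $A$ or $C$. Then $w$ is the shortest alcove of its $m$-Shi region exactly when its abacus is $(Rm+1)$-flush, and it is the longest exactly when its abacus is $(Rm-1)$-flush.
\end{theorem}

For $b=mh\pm1$ the geometric side of this theorem is known in all types. The minimal alcoves were described by Shi \cite{Shi} for $m=1$, by Athanasiadis \cite{Ath} in the dominant chamber, and by Thiel \cite{Thiel} in general. The maximal dominant alcoves were described by Sommers \cite{Sommers} for $m=1$ and by Athanasiadis and Tzanaki \cite{AthTz} in general. Dyer, Fishel, Hohlweg and Mark \cite{DFHM} treat minimal elements in arbitrary Coxeter groups, and Davis \cite{Davis} relates the nondominant regions of type $A$ to cores.

For other $b$, the $b$-stable alcoves have been used as a substitute for regions \cite{GMV,Thiel}. Sulzgruber \cite{Sulz} attached ``rational Shi tableaux'' to the dominant ones, proved that these determine the alcove in type $A$, and conjectured the same in all types. Our purpose is different: we exhibit regions of which the stable alcoves are the minimal or maximal elements.

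Two ideas behind the construction come from elsewhere. The reflection subgroup that defines our sheets gives, in type $A$, the level $r$ action on cores studied by Fayers \cite{Fayers}. Also, \eqref{eq:intro} is an arrangement with coefficients in the group $\R\times\Z/r\Z$. Arrangements over abelian Lie groups were studied by Liu, Tran and Yoshinaga \cite{LTY}, and counting regions in this way is in the spirit of Stanley's interpretation of the chromatic polynomial at $-r$ \cite{Stanley}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable alcoves and abacus diagrams}\label{sec:abacus}

Each coset $Ww$ contains one dominant element, and $Ww\mapsto w^{-1}(0)$ is a bijection onto $Q$. Our first lemma shows that it matches the dominant $b$-stable alcoves with the $b$-cores. It also gives a form of the flush condition that makes sense in every type.

\begin{lemma}\label{lem:dominant}
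Let $w\in\Wa$ and $x=h\cdot w(p)$. Then $w^{-1}(0)\in\Sigma_b$ if and only if
\begin{equation}\label{eq:flush}
(x,\alpha)\notin\{b+h,\ b+2h,\ b+3h,\dots\}\qquad\text{for all }\alpha\in\Phi .
\end{equation}
If $w$ is dominant, these conditions hold if and only if $w$ is $b$-stable.
\end{lemma}

\begin{proof}
The roots $w\beta$ with $\beta\in\Pi_b$ are the roots $\alpha-k\delta$ with $(x,\alpha)=b+kh$, and for these $\beta(w^{-1}(0))=-k$. This proves the first claim. Such a root is positive if $k<0$ and negative if $k>0$. If $k=0$ and $w$ is dominant, it is positive because $(x,\alpha)=b>0$.
\end{proof}

The next lemma is a mild variant of a known fact \cite{Sommers,Thiel,TW}.

\begin{lemma}\label{lem:simplex}
Fix $\epsilon=\pm1$ and integers $k_0,\dots,k_n$, and put $\beta_i=\epsilon\alpha_i+k_i\delta$. Suppose that $b=\epsilon+\sum_{i=0}^nc_ik_i$ is positive and coprime to $h$. Then there is $g\in\Wa$ with $g\{\beta_0,\dots,\beta_n\}=\Pi_b$.
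\end{lemma}

\begin{proof}
Let $z$ be the point where $\beta_1,\dots,\beta_n$ all equal $b/h$. Since $\sum c_i\beta_i=b\delta$, also $\beta_0(z)=b/h$. For $\alpha\in\Phi$, the number $h(z,\alpha)$ is an integer congruent to $\epsilon b\hgt\alpha$ modulo $h$. It is not divisible by $h$, so $gz\in\A$ for some $g\in\Wa$. The numbers $h\alpha_i(gz)$ are positive integers whose sum with weights $c_i$ is $h$. Hence they all equal $1$, and $gz=p$.

It follows that $g^{-1}\Pi_b=\{\gamma:\gamma(z)=b/h\}$. This set contains every $\beta_i$. Conversely, the linear part of any $\gamma$ in it has height congruent to $\epsilon$ modulo $h$, so it is the linear part of some $\beta_i$. Evaluating at $z$ gives $\gamma=\beta_i$.
\end{proof}

For $b$ coprime to $h$, apply the lemma to the walls $\alpha_0+(b-1)\delta,\alpha_1,\dots,\alpha_n$ of $b\A$. We obtain $g_b\in\Wa$ with
\begin{equation}\label{eq:gb}
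g_b(b\Ab)=\Sigma_b,\qquad g_b(bp)=p .
\end{equation}
So in this case there are $b^n$ alcoves that are $b$-stable, and Theorem~\ref{thm:haiman} shows that there are $\Cat(\Phi,b)$ points of $Q$ that are $b$-cores.

Now let $r\ge1$ be arbitrary. Distinct roots $\beta,\beta'\in\Pi_r$ have distinct linear parts. These have nonpositive inner product, since otherwise $\beta-\beta'$ would be an affine root of height $0$. A set of positive roots with this property is the canonical simple system of the reflection subgroup that it generates \cite[Theorem 4.4]{Dyer}. Put
\[
W_r=\langle s_\beta:\beta\in\Pi_r\rangle,\qquad \Phi_r=W_r\Pi_r .
\]
Thus the hyperplanes $H_\gamma$ with $\gamma\in\Phi_r$ cut $V$ into chambers on which $W_r$ acts simply transitively. The set $\Sigma_r$ is a closed chamber, and its walls are the $H_\beta$ with $\beta\in\Pi_r$. Every $W_r$-orbit meets $\Sigma_r$ exactly once, and the stabilizer of a point of $\Sigma_r$ is generated by the reflections in the walls through it. We define {\bf the $r$-core} of $\mu\in Q$ to be the point of $W_r\mu\cap\Sigma_r$.

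We now translate these notions into partitions. In the usual coordinates,
\[
hp=\big(\tfrac{R-1}2,\tfrac{R-3}2,\dots,\tfrac{1-R}2\big)\ \text{ in type }A_{R-1},\qquad
hp=\big(n-\tfrac12,\dots,\tfrac32,\tfrac12\big)\ \text{ in type }C_n,
\]
and $R=h$ in both types. Given $w$, put $x=h\cdot w(p)$. Let $X=\{x_1,\dots,x_R\}$ in type $A$ and $X=\{\pm x_1,\dots,\pm x_n\}$ in type $C$. Then $X$ contains one element from each of the $R$ classes of $\frac{R-1}2+\Z$ modulo $R$. These classes are the {\bf runners}. The {\bf abacus} of $w$ has {\bf beads} at the positions $\xi-kR$ with $\xi\in X$ and $k\ge0$, and {\bf gaps} elsewhere. It is {\bf $b$-flush} if subtracting $b$ from a bead always gives a bead.

Up to the numbering of positions and coordinates, this is the balanced abacus of \cite{AHJ,HJ}. It depends only on $\mu=w^{-1}(0)$. Reading beads and gaps as the steps of a boundary path identifies $Q$ with the $R$-cores in type $A$, and with the self-conjugate $R$-cores in type $C$. Moving a bead back by $b$ into a gap removes a rim $b$-hook, so the partition is $b$-core exactly when the abacus is $b$-flush \cite[Sections 2 and 3]{AHJ}. For part (b) below in type $A$, see also \cite{Fayers}.

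\begin{lemma}\label{lem:abacus}
In types $A$ and $C$, let $\mu\in Q$ and $b,r\ge1$.
\begin{enumerate}
\item[(a)] The point $\mu$ is a $b$-core if and only if its abacus is $b$-flush.
\item[(b)] The $r$-core of $\mu$ corresponds to the $r$-core of the partition of $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=w^{-1}(0)$. A bead exceeds a gap by $b$ exactly when $\xi-\xi'=b+kR$ for some $\xi,\xi'\in X$ and $k\ge1$. The nonzero differences $\xi-\xi'$ are the numbers $(x,\alpha)$. So (a) follows from \eqref{eq:flush}.

For (b), suppose $\mu\notin\Sigma_r$. Choose $\beta\in\Pi_r$ with $w\beta=\alpha-k\delta$ and $k\ge1$, and let $\xi,\xi'$ be the elements of $X$ given by $\alpha$, so that $\xi-\xi'=(x,\alpha)=r+kR$. Replacing $w$ by $ws_\beta=s_{w\beta}w$ changes $\mu$ to $s_\beta\mu$ and $x$ to $x-r\alpha^\vee$. Thus $\xi$ and $\xi'$ are replaced by $\xi-r=\xi'+kR$ and $\xi'+r=\xi-kR$. This moves the last $k$ beads on the runner of $\xi$ back by $r$. If $\alpha$ is a short root of type $C$, the same happens on the runners of $-\xi'$ and $-\xi$. In each case we have removed some rim $r$-hooks. The process therefore ends, at the point of $W_r\mu\cap\Sigma_r$, whose partition is $r$-core by (a).
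\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regions of the $m$-Shi arrangement on several sheets}\label{sec:regions}

In this section $\Phi$ and $r\ge1$ are arbitrary.

\begin{definition}
An {\bf $r$-sheet} is a coset $S=wW_r$, together with its own copy of $V$. Its {\bf mirrors} form the set $\MA(S)=\{H_{w\gamma}:\gamma\in\Phi_r\}$, which does not depend on the choice of $w\in S$. The mirrors cut $V$ into the {\bf tiles} $w\Sigma_r$ with $w\in S$, and the tile $w\Sigma_r$ contains the alcove $w\A$.

An {\bf $r$-region} of an arrangement $\BA$ is a sheet $S$ together with a region of $\BA\cap\MA(S)$. We identify it with the set of alcoves $w\in S$ that it contains, and call it {\bf finite} if this set is finite.
\end{definition}

The $r$-regions partition $\Wa$. Since $W_1=\Wa$, the $1$-regions of $\Shi^m$ and $\CA^m$ are their ordinary regions. In the coprime case the sheets have the description promised in the introduction.

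\begin{lemma}\label{lem:sheets}
Let $r$ be coprime to $h$. Then $wW_r\mapsto\lambda=wg_r(0)+rQ$ is a $W$-equivariant bijection from the $r$-sheets to $Q/rQ$. The mirrors of sheet $\lambda$ are the $H_{\alpha,k}$ with $k\equiv(\lambda,\alpha)\pmod r$. Moreover, $\Phi_r$ is the set of affine roots of height divisible by $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:gb}, the group $g_r^{-1}W_rg_r$ is generated by the reflections in the walls of $r\A$, so it is $W\ltimes rQ$. This is the stabilizer of $0$ for the transitive action of $\Wa$ on $Q/rQ$, which gives the bijection. The roots of this group are the affine roots $\gamma$ with $r\mid\gamma(0)$. Applying $wg_r$ gives the affine roots whose value at $wg_r(0)$ is divisible by $r$, and these define the stated mirrors. Finally, $g_r(\alpha+k\delta)$ has height $r\hgt\alpha+kh$ by \eqref{eq:gb}, and this is divisible by $r$ exactly when $k$ is.
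\end{proof}

We prove the key lemma in a form that covers the Shi arrangement, the Catalan arrangement and the arrangements of Section~\ref{sec:single}. Fix a point $o\in\Ab$. Let $\bm$ assign to each affine root a nonnegative integer that depends only on the length of its linear part. Put
\[
\BA(o,\bm)=\{H_\gamma:|\gamma(o)|\le\bm(\gamma)\}.
\]
For constant $\bm=m$ we have $\BA(p,m)=\Shi^m$ and $\BA(0,m)=\CA^m$. Bands of this kind about other centers also occur in the work of Lin and Qin \cite{LinQin}. The last part of the proof below is a standard confluence argument; compare \cite{Eriksson}.

\begin{lemma}\label{lem:gate}
Let $\Reg$ be an $r$-region of $\BA(o,\bm)$.
\begin{enumerate}
\item[(a)] Exactly one $w\in\Reg$ satisfies $(w\beta)(o)\ge-\bm(\beta)$ for all $\beta\in\Pi_r$. It is the least element of $\Reg$ in Bruhat order.
\item[(b)] Assume that $r<\bm(\beta)h$ whenever two roots $\beta,\beta'\in\Pi_r$ have opposite linear parts. Then some $w\in\Reg$ satisfies $(w\beta)(o)\le\bm(\beta)$ for all $\beta\in\Pi_r$ if and only if $\Reg$ is finite. This $w$ is then unique, and it is the greatest element of $\Reg$ in Bruhat order.
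\end{enumerate}
\end{lemma}

\begin{proof}
The tiles adjacent to that of $w$ are those of $ws_\beta$ for $\beta\in\Pi_r$. The only mirror between the two is $H_{w\beta}$. Call $w\to ws_\beta$ a \emph{down step} if $(w\beta)(o)<-\bm(\beta)$, and an \emph{up step} if $(w\beta)(o)>\bm(\beta)$. The up steps are the reverses of the down steps, and adjacent tiles lie in the same region exactly when a step joins them. Since a region is convex, $\Reg$ is connected by steps. In a down step the root $w\beta$ is negative, because $o\in\Ab$. Hence $ws_\beta<w$ in the Bruhat order of $\Wa$.

\smallskip
\emph{Two down steps from $w$ can be continued by down steps to a common element.} Let the steps use $\beta\ne\beta'$. If these had opposite linear parts, then $\beta+\beta'=(2r/h)\delta$, and so
\begin{equation}\label{eq:parallel}
(w\beta)(o)+(w\beta')(o)=2r/h .
\end{equation}
This is impossible, as both terms are negative. So $\beta,\beta'$ form a base of a finite root system of rank two. Let $y$ be the longest element of $\langle s_\beta,s_{\beta'}\rangle$. Its two reduced words give two paths of adjacent tiles from $w$ to $wy$, beginning with the two given steps. A move $u\to us_\sigma$ on either path has $u\sigma=w\eta$, where $\eta$ is a positive root of the rank two system and $\bm(\eta)=\bm(\sigma)\in\{\bm(\beta),\bm(\beta')\}$. If $\eta$ is $\beta$ or $\beta'$, the move is a down step by assumption. Otherwise $\eta=i\beta+j\beta'$ with integers $i,j\ge1$, and
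\[
(w\eta)(o)<-\bm(\beta)-\bm(\beta')\le-\bm(\eta).
\]
Again the move is a down step, and the claim follows.

Under the assumption in (b), the same claim holds for up steps. Indeed, \eqref{eq:parallel} would then give $2r/h>2\bm(\beta)$, which is excluded, and the rest of the argument only changes sign.

\smallskip
\emph{Suppose that $w\in\Reg$ admits no down step.} Let $U$ be the set of elements from which $w$ can be reached by down steps. We show by induction on $|\ell(u)-\ell(w)|$ that every down step from $u\in U$ ends in $U$. There is nothing to prove if $u=w$. Otherwise there is a down step $u\to u_1$ with $u_1\in U$. Let $u\to u_2$ be another down step. There are paths of down steps from $u_1$ and from $u_2$ to a common element $u_3$. The induction hypothesis, applied successively along the first path, gives $u_3\in U$. Hence $u_2\in U$.

The set $U$ is also closed under up steps, so $U=\Reg$. Thus $w$ is the least element of $\Reg$. An element of minimal length in $\Reg$ admits no down step, so (a) follows.

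For (b), exchange up and down in this argument. An element that admits no up step is then the greatest element of $\Reg$, and so $\Reg$ is finite. Conversely, a longest element of a finite region admits no up step.
\end{proof}

Call an alcove {\bf $(m,r)$-minimal} if it is the unique shortest alcove in its $r$-region of $\Shi^m$, and {\bf $(m,r)$-maximal} if it is the unique longest. The group $W$ preserves $\CA^m$, so it permutes the $r$-regions of $\CA^m$ by left multiplication.

\begin{theorem}\label{thm:main}
Let $\Phi$ be an irreducible crystallographic root system, and let $m\ge0$ and $r\ge1$.
\begin{enumerate}
\item Every $r$-region of $\Shi^m$ has a unique shortest alcove. An alcove is $(m,r)$-minimal if and only if it is $(mh+r)$-stable.
\item Let $r<mh$. Every finite $r$-region of $\Shi^m$ has a unique longest alcove. An alcove is $(m,r)$-maximal if and only if it is $(mh-r)$-stable.
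\item The group $W$ acts freely on the $r$-regions of $\CA^m$. Sending a region with shortest alcove $w$ to $w^{-1}(0)$ is a bijection from the orbits to the $(mh+r)$-cores of type $\Phi$. If $r<mh$, the longest alcoves give in the same way a bijection from the orbits of finite regions to the $(mh-r)$-cores.
\end{enumerate}
In particular, a dominant alcove of type $A$ or $C$ is $(m,r)$-minimal if and only if its abacus is $(Rm+r)$-flush. For $r<Rm$, it is $(m,r)$-maximal if and only if its abacus is $(Rm-r)$-flush.
\end{theorem}

\begin{proof}
Adding $\delta$ to a root adds $h$ to its height. Therefore
\[
\Pi_{mh+r}=\{m\delta+\beta:\beta\in\Pi_r\},\qquad
\Pi_{mh-r}=\{m\delta-\beta:\beta\in\Pi_r\}.
\]
For $\bm=m$, the conditions in Lemma~\ref{lem:gate}(a) and (b) thus say that $w^{-1}o\in\Sigma_{mh+r}$ and $w^{-1}o\in\Sigma_{mh-r}$. The assumption in (b) holds when $r<mh$. Taking $o=p$ proves (1) and (2).

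Now take $o=0$. The shortest alcoves of the $r$-regions of $\CA^m$ are the $w$ with $w^{-1}(0)\in\Sigma_{mh+r}$. This set is a union of cosets $Ww$, one for each $(mh+r)$-core. So if $w$ is shortest in $\Reg$ and $u\in W$, then $uw$ is shortest in $u\Reg$. Hence the action is free and its orbits correspond to these cosets. The longest alcoves are treated in the same way. This proves (3).

The last statement follows from (1), (2) and Lemmas~\ref{lem:dominant} and~\ref{lem:abacus}(a).
\end{proof}

In the other types, a dominant alcove is tested by \eqref{eq:flush} with $b=mh\pm r$. In type $D_n$ the numbers to be tested are $x_i\pm x_j$ for $i<j$. In type $B_n$ the numbers $x_i$ are tested as well.

\begin{corollary}\label{cor:count}
Let $r$ be coprime to $h$. From $V\times Q/rQ$ remove the sets
\[
\{(v,\lambda):(v,\alpha)=k\text{ and }(\lambda,\alpha)\equiv k\!\!\pmod r\},\qquad\alpha\in\Phi^+ .
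\]
If $k$ ranges over $-m<k\le m$, there remain $(mh+r)^n$ connected components. If $k$ ranges over $-m\le k\le m$, the components form $\Cat(\Phi,mh+r)$ free $W$-orbits. For $r<mh$, the corresponding numbers for bounded components are $(mh-r)^n$ and $\Cat(\Phi,mh-r)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:sheets}, the components are the $r$-regions of $\Shi^m$ and of $\CA^m$. The tiles are congruent simplices, so a region is bounded exactly when it is finite. Now apply Theorem~\ref{thm:main} and the counts that follow \eqref{eq:gb}.
\end{proof}

\begin{example}\label{ex:A2}
In type $A_2$ take $m=1$ and $r=2$, and identify roots with coroots. The four sheets carry the following lines of $\Shi^1$.
\[
\begin{array}{c|c|c}
\lambda&\text{lines}&\text{regions}\\\hline
0&H_{\alpha_1,0},\ H_{\alpha_2,0},\ H_{\theta,0}&6\\
\alpha_1&H_{\alpha_1,0},\ H_{\alpha_2,1},\ H_{\theta,1}&6\\
\alpha_2&H_{\alpha_1,1},\ H_{\alpha_2,0},\ H_{\theta,1}&6\\
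\theta&H_{\alpha_1,1},\ H_{\alpha_2,1},\ H_{\theta,0}&7
\end{array}
\]
There are $25=(3+2)^2$ regions, of which $1=(3-2)^2$ is bounded. For $\CA^1$ the four sheets have $6$, $12$, $12$ and $12$ regions. These form seven $W$-orbits, one for each $(3,5)$-core.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Refined counts of simultaneous cores}\label{sec:count}

Each sheet has a meaning of its own in terms of partitions. For an $r$-core $\kappa\in Q\cap\Sigma_r$, define an ordinary arrangement in $V$ by
\[
\CA^m(\kappa)=\{H_\gamma:\gamma\in\Phi_r,\ |\gamma(\kappa)|\le m\}.
\]
Its hyperplanes through $\kappa$ are the mirrors of the stabilizer $W_{r,\kappa}$ of $\kappa$ in $W_r$. Call one of its regions {\bf dominant} if it lies in the closed chamber of $W_{r,\kappa}$ that contains $\Sigma_r$.

\begin{theorem}\label{thm:fiber}
Let $m\ge0$ and $r\ge1$, and let $\kappa$ be an $r$-core of type $\Phi$. The $(mh+r)$-cores whose $r$-core is $\kappa$ are in bijection with the dominant regions of $\CA^m(\kappa)$. If $r$ is coprime to $h$ and $r>mh$, their number is
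\[
\prod_{\gamma}\frac{\hgt\gamma+r}{\hgt\gamma},
\]
where $\gamma$ runs over the affine roots with $r\mid\hgt\gamma$ and $1\le\gamma(\kappa)\le m$.
\end{theorem}

By Lemma~\ref{lem:abacus}, this counts the $(R,Rm+r)$-core partitions with a given $r$-core in type $A$, and the self-conjugate ones in type $C$.

\begin{proof}
Choose $u\in\Wa$ with $u^{-1}(0)=\kappa$. The point $w^{-1}(0)$ has $r$-core $\kappa$ exactly when $w\in WuW_r$. By Theorem~\ref{thm:main}(3), the cores in question correspond to the $W$-orbits of $r$-regions of $\CA^m$ that have a member on the sheet $uW_r$. The stabilizer of this sheet in $W$ is $W\cap uW_ru^{-1}=uW_{r,\kappa}u^{-1}$, and $u^{-1}$ carries the arrangement on the sheet to $\CA^m(\kappa)$. So the cores correspond to the $W_{r,\kappa}$-orbits of regions of $\CA^m(\kappa)$. Each such orbit contains one dominant region.

For the product we use the following result of Abe, Barakat, Cuntz, Hoge and Terao \cite{ABCHT}. The arrangement of an order ideal $I$ in a finite root poset is free, and its nonzero exponents form the partition dual to the height distribution of $I$. Its number of regions is therefore $\prod_{\gamma\in I}(1+1/t_\gamma)$, where $t_\gamma$ is the height of $\gamma$ in that root system.

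By \eqref{eq:gb} we may write $\Pi_r=\{\beta_0,\dots,\beta_n\}$ with $\sum c_i\beta_i=r\delta$. The integers $\beta_i(\kappa)$ are nonnegative, and $r>mh$ forces $\beta_j(\kappa)>m$ for some $j$. Hence the positive roots $\gamma\in\Phi_r$ with $\gamma(\kappa)\le m$ form an order ideal in the finite root system with base $\Pi_r\setminus\{\beta_j\}$. In that system $t_\gamma=(\hgt\gamma)/r$. The formula now gives the number of regions of $\CA^m(\kappa)$. Applied to the smaller ideal on which $\gamma(\kappa)=0$, it gives $|W_{r,\kappa}|$. Divide, and use the description of $\Phi_r$ in Lemma~\ref{lem:sheets}.
\end{proof}

\begin{example}
In Example~\ref{ex:A2}, sheet $0$ gives the only $(3,5)$-core whose $2$-core is $(1)$. The other three sheets form one $W$-orbit. They give the six $(3,5)$-cores with empty $2$-core, namely $\emptyset$, $(2)$, $(1,1)$, $(3,1)$, $(2,1,1)$ and $(4,2,1,1)$.

Next take $r=4$ and $m=1$. Up to rotation, the triples $(\beta_i(\kappa))$ of the five $(3,4)$-cores are $(4,0,0)$, $(3,1,0)$, $(3,0,1)$, $(2,2,0)$ and $(2,1,1)$. The products are $1,3,3,1,4$, and their sum $12$ is the number of $(3,7)$-cores.
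\end{example}

The regions also record the action of $W$ on $Q/bQ$. For $r=1$ this goes back to \cite{Ath}, and for $m=r=1$ it gives the nonnesting parking space of \cite{ARR}. Let $m\ge1$. A {\bf top floor} of an $r$-region $\Reg$ of $\CA^m$ is a root $\alpha\in\Phi$ such that $H_{\alpha,m}$ is a wall of $\Reg$ and $(v,\alpha)>m$ on $\Reg$. Let $W_\Reg\subseteq W$ be generated by the reflections $s_\alpha$ for the top floors $\alpha$.

\begin{proposition}
Let $m\ge1$, let $r$ be coprime to $h$, and put $b=mh+r$. As a $W$-set,
\[
Q/bQ\;\cong\;\bigsqcup_{\Reg}W/W_\Reg,
\]
where $\Reg$ runs over representatives for the $W$-orbits of $r$-regions of $\CA^m$.
\end{proposition}

\begin{proof}
Let $w$ be the shortest alcove of $\Reg$. We claim that $\alpha$ is a top floor exactly when $\alpha-m\delta\in w\Pi_r$. This condition is sufficient, since it makes $H_{\alpha,m}$ a wall of the tile of $w$ on the required side.

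Conversely, let $\alpha$ be a top floor. Choose $u\in\Reg$ of minimal length such that $\alpha-m\delta=u\beta$ for some $\beta\in\Pi_r$. Suppose that $\beta'$ gives a down step from $u$. Then $\beta'\ne\beta$, and their linear parts are not opposite, by \eqref{eq:parallel}. Follow the rank two path from the proof of Lemma~\ref{lem:gate} that begins with $s_{\beta'}$. Its last move has root $u\beta$. Each earlier move has root $u(i\beta+j\beta')$ with $i\ge0$ and $j\ge1$, and so is a down step. The element just before the last move contradicts the choice of $u$. Hence $u=w$, which proves the claim.

So the top floors are the roots in $w\Pi_b$ that vanish at $0$. Since $0\in w\Sigma_b$, their reflections generate the stabilizer of $0$ in $wW_bw^{-1}$. Thus $W_\Reg=W\cap wW_bw^{-1}$, which is the stabilizer in $W$ of the $b$-sheet $wW_b$. By Theorem~\ref{thm:main}(3), the points $w^{-1}(0)$ run once through $Q\cap\Sigma_b$, so the elements $w$ represent the double cosets in $W\backslash\Wa/W_b$. Finally, $\Wa/W_b\cong Q/bQ$ by Lemma~\ref{lem:sheets}.
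\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arrangements on a single sheet}\label{sec:single}

For $r>1$ our regions lie in a disconnected space. One would like instead a single $W$-invariant arrangement in $V$ that behaves like $\CA^m$ with $mh$ replaced by $a=b\mp1$. Like $\CA^m$, it should have
\begin{equation}\label{eq:size}
na+nh/2
\end{equation}
hyperplanes. This number is forced if the characteristic polynomial is to be $\prod_i(t-a-e_i)$. The $b$-cores should index its dominant regions if $b=a+1$, and its bounded dominant regions if $b=a-1$.

When $\Phi$ has two root lengths, we can achieve this by letting $\bm$ take two values $m_1,m_2\ge0$. In types $B_n$ and $C_n$, let $m_1$ be the value on the roots $\pm\e_i\pm\e_j$. Put
\[
a=\sum_{i=0}^nc_i\,\bm(\alpha_i)=
\begin{cases}
2(n-1)m_1+2m_2&\text{in types }B_n\text{ and }C_n,\\
6(m_1+m_2)&\text{in type }F_4,\\
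3(m_1+m_2)&\text{in type }G_2,
\end{cases}
\]
and let $\CA^{m_1,m_2}=\BA(0,\bm)$. Abe and Terao \cite{AbeTerao} proved that the cones over these arrangements are free and computed their exponents, which determine the numbers of regions. What we add is the bijection with cores. In type $D_n$, put $a=2(n-1)m_1+2m_2$ and let $\CA^{m_1,m_2}$ consist of the hyperplanes
\[
v_i\pm v_j\in\{-m_1,\dots,m_1\},\qquad v_i\in\{\pm\tfrac12,\pm\tfrac32,\dots,\pm(m_2-\tfrac12)\}.
\]
In each case $\CA^{m_1,m_2}$ is $W$-invariant, and a direct count shows that it has \eqref{eq:size} hyperplanes.

\begin{theorem}\label{thm:single}
Let $\Phi$ have type $B$, $C$, $D$, $F_4$ or $G_2$, and let $b\ge1$ be coprime to $h$. Then $m_1,m_2$ can be chosen so that $b=a\pm1$, and in types $B$, $C$ and $D$ either sign is possible. For every such choice, the $b$-cores of type $\Phi$ are in bijection with the dominant regions of $\CA^{m_1,m_2}$ if $b=a+1$, and with its bounded dominant regions if $b=a-1$.
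\end{theorem}

\begin{proof}
In types $B$, $C$ and $D$ the integer $b$ is odd. In types $F_4$ and $G_2$ it is congruent to $\pm1$ modulo $6$. This gives the first claim. Write $b=a+\epsilon$. Below, \emph{extreme} means shortest if $\epsilon=1$ and longest if $\epsilon=-1$. We apply Lemma~\ref{lem:gate} with $r=1$. The assumption in its part (b) is vacuous because $n\ge2$.

Suppose first that $\Phi$ has two root lengths. Put $\beta_i=\epsilon\alpha_i+\bm(\alpha_i)\delta$. An alcove $w$ is extreme in its region exactly when $\beta_i(w^{-1}(0))\ge0$ for all $i$. With $g$ as in Lemma~\ref{lem:simplex}, this says that $gw^{-1}(0)\in\Sigma_b$. So $w\mapsto gw^{-1}(0)$ is a bijection from the dominant extreme alcoves to the $b$-cores.

For type $D_n$ we work in the affine Weyl group of type $B_n$, with $o=(\frac12,\dots,\frac12)\in\Ab$. The orbit of $o$ is $(\frac12+\Z)^n$. Translation by $-o$ carries $\BA(o,\bm)$ to the arrangement that we defined in type $D_n$, and it carries the stabilizer of $o$ to $W(D_n)$. As in the proof of Theorem~\ref{thm:main}(3), the regions in question correspond to the points $y=w^{-1}o\in(\frac12+\Z)^n$ that satisfy
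\[
\epsilon(y_i-y_{i+1})\ge-m_1\quad(i<n),\qquad \epsilon y_n\ge-m_2,\qquad \epsilon(1-y_1-y_2)\ge-m_1 .
\]
In terms of the half-integers $z_i=\epsilon y_i+m_2+(n-i)m_1$, these conditions read
\[
z_1\ge\dots\ge z_n>0,\qquad z_1+z_2\le b .
\]
Now let $Q$ and $\A$ refer to type $D_n$. Then $Q$ consists of the integer vectors with even sum, and $b\Ab$ is given by $v_1\ge\dots\ge v_{n-1}\ge|v_n|$ and $v_1+v_2\le b$. Exactly one of the two points $(z_1,\dots,z_{n-1},\pm z_n)$ lies in $o+Q$. Choosing it and subtracting $o$ gives a bijection onto $Q\cap(b\Ab-o)$. Since $o$ has integer inner product with every root of $D_n$, Lemma~\ref{lem:simplex} applies to the walls of $b\Ab-o$. It gives an element of $\Wa$ that carries this set to $Q\cap\Sigma_b$.
\end{proof}

With Lemma~\ref{lem:abacus}, this extends the type $C$ bijections of \cite{AHJ} to all coprime parameters. The case treated there is $m_1=m_2$.

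\begin{corollary}
Consider the hyperplanes $v_i\pm v_j\in\{1,\dots,m_1\}$ for $i<j$ and $2v_i\in\{1,\dots,m_2\}$. Let $b=2(n-1)m_1+2m_2+1$ be coprime to $2n$. The regions into which these hyperplanes cut the cone $v_1>\dots>v_n>0$ are in bijection with the self-conjugate $(2n,b)$-cores. If instead $b=2(n-1)m_1+2m_2-1$ is positive and coprime to $2n$, the same holds for the bounded regions.
\end{corollary}

\begin{example}
Since $11\not\equiv\pm1\pmod 8$, Theorem~\ref{thm:AHJ} does not apply to the $126$ self-conjugate $(8,11)$-cores. They index the regions into which the hyperplanes $v_i\pm v_j=1$, $v_i=\frac12$ and $v_i=1$ cut the dominant chamber of type $C_4$.
\end{example}

No such theorem holds in all types, even if we allow hyperplanes in arbitrary directions.

\begin{proposition}\label{prop:E8}
Let $\Phi$ have type $E_8$, and let $\BA$ be any finite $W$-invariant set of affine hyperplanes in $V$.
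\begin{enumerate}
\item[(a)] Suppose that $\BA$ has \eqref{eq:size} hyperplanes, where $a=b\mp1$ and $b$ is coprime to $30$. Then $b\equiv\pm1\pmod{30}$.
\item[(b)] Suppose that the hyperplanes of $\BA$ through the origin are the mirrors of $W$. Then the number of dominant regions of $\BA$ is not $\Cat(E_8,7)=39$.
\end{enumerate}
\end{proposition}

\begin{proof}
The eigenvalues of a Coxeter element $c$ are the primitive $30$th roots of unity. So $c^2$ generates a group of order $15$ in which no element other than the identity has a real eigenvalue. This group acts freely on hyperplanes. Hence $15$ divides $8a+120$, and so it divides $a$. Since $a$ is even, (a) follows.

For (b), if all hyperplanes pass through the origin there is one dominant region. Otherwise $\BA$ contains the hyperplanes $(v,\xi)=1$ for all $\xi$ in some nonzero $W$-orbit. This orbit has at least $240$ elements, since $240$ is the least index of a proper parabolic subgroup. It is closed under negation, since $-1\in W$. A generic ray in the dominant chamber therefore crosses at least $120$ hyperplanes at distinct points, and there are at least $121$ dominant regions.
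\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further questions}\label{sec:questions}

\begin{question}
We have not decided whether Theorem~\ref{thm:single} has a $W$-invariant analogue for some $b\not\equiv\pm1\pmod h$ in types $E_6$ and $E_7$. If all hyperplanes are parallel to mirrors of $W$, and these mirrors are included, then \eqref{eq:size} forces $h\mid a$. Can other directions help, as they do in type $D$?
\end{question}

\begin{question}
By Theorem~\ref{thm:main}, an $(mh+r)$-stable alcove is determined by its $r$-sheet and its region on that sheet. Can these data be read off from Sulzgruber's tableau in a uniform way? This would give a uniform proof of his conjecture \cite{Sulz}, which we do not address here.
\end{question}

\begin{question}
Is there a statistic on the $r$-regions of $\CA^m$, defined by their separating hyperplanes and their sheets, whose generating function over $W$-orbits is $\prod_i[mh+r+e_i]_q/[1+e_i]_q$? Does the product in Theorem~\ref{thm:fiber} have a matching $q$-analogue?
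\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
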